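\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathsf{E}}

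\title{Classification of consistent reductions\\ of conjugate nets and binets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Circular nets, K{\oe}nigs nets and principal binets arise from conjugate nets by constraints that are multi-dimensionally consistent. We classify the consistent algebraic constraints that live on elementary cubes of any dimension, respect the symmetries of the cube, and leave a 3D-system. Up to projection, they yield only three classes of conjugate nets: unconstrained nets, nets in a quadric, and a symplectic class which we call null nets. The two halves of a conjugate binet can be coupled only by a polarity or through a common parent net. For regular constraints on single faces in three-space we need neither algebraicity nor symmetry, and we obtain a converse of Miquel's theorem.

\tableofcontents

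\section{Introduction}

Discrete conjugate nets are maps from $\Z^N$ to projective space with planar faces. They form a multi-dimensionally consistent 3D-system \cite{DS97}. Many other classes of nets are \emph{consistent reductions} of this system, that is, they are defined by a constraint that propagates from the initial data to the whole lattice. Examples are circular nets \cite{CDS97}, nets in quadrics \cite{Dol99}, K{\oe}nigs nets \cite{Dol07,BS08} and symmetric lattices \cite{DS00,Dol10}. Affolter and Techter recently added polar conjugate binets and principal binets to this list \cite{AT25,AT26}.

The consistency principle of Bobenko and Suris \cite{BS07} makes this property a criterion for choosing a discretization, so one wants to know which choices exist. The examples above were found one at a time, and Doliwa has stressed the problem of identifying the basic ones \cite{Dol10}. In this paper we solve the classification problem for reductions that remain three-dimensional. The main point is that consistency produces an action of a classical group, and the invariant bilinear form of this group supplies the geometry.

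\subsection*{Results and context}

Let $Q_N=\{0,1\}^N$ be the elementary cube. We call its two-dimensional cells \emph{faces} and its $(N-1)$-dimensional cells \emph{facets}, and we use the terminology of \cite{AT26}. A \emph{conjugate vertex-net} $g$ assigns points to the vertices so that each face is planar. A \emph{conjugate face-net} $h$ assigns points to the faces so that the points around a vertex $v$ span a plane $\square h(v)$. A \emph{conjugate binet} is a pair $(g,h)$ of such nets.

Unless stated otherwise, nets lie in $\CP^n$ with $n\ge3$ and are non-degenerate in the sense of Section~\ref{sec:frames}. A \emph{projection} is a map induced by a linear map $p:E\to\CC^{n+1}$, where $E$ is a finite-dimensional vector space.

\begin{definition}\label{def:reduction}
A \emph{consistent reduction} of conjugate vertex-nets, face-nets or binets is a sequence $X=(X_N)_{N\ge3}$, where $X_N$ is an irreducible closed subvariety of the variety of such nets on $Q_N$, such that
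\begin{enumerate}
\item $X_N$ is invariant under the symmetries of $Q_N$,
\item restriction to a facet maps $X_{N+1}$ onto a dense subset of $X_N$.
\end{enumerate}
It is \emph{three-dimensional} if $\dim X_N/N$ is unbounded.
\end{definition}

To compare this with the usual notion, take a constraint on $K$-cubes that does not depend on their labeling, and impose it on the $K$-cells at the origin of $Q_N$. It is consistent if the resulting family does not depend on the choice of origin, which is~(i). Condition~(ii) says that generic solutions have transformations within the class. We put no bound on $K$ or on the number and degree of the equations.

A reduction that is not three-dimensional has only $O(N)$ parameters, as many as fit on the coordinate axes. This is the case of 2D-systems such as isothermic nets, which we do not classify.

Besides nets in quadrics, one more class is needed. The two \emph{focal points} of a planar quadrilateral are the intersection points of its opposite edges.

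\begin{definition}
Let $\omega\neq0$ be a skew-symmetric form on $E$. A \emph{null net} is a conjugate vertex-net in $\PP(E)$ such that the two focal points of every face are orthogonal with respect to $\omega$.
\end{definition}

We call a vertex-net in $\PP(E)$ \emph{full} if it spans $\PP(E)$. For nets in a quadric and for null nets we also require that the form does not vanish identically on any edge.

\begin{theorem}\label{th:null}
The closures of the families of full null nets of $\omega$, for large $N$, define a three-dimensional consistent reduction.
\end{theorem}

We have not found null nets in the literature, but they have known relatives. Symmetric lattices \cite{DS00,Dol10} arise from forms of rank two (Remark~\ref{rem:examples}), and null polarities appear in \cite{BSc17} and \cite[Chapter~8]{Aff23}. Our main result is that the list is now complete.

\begin{theorem}\label{th:nets}
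Let $X$ be a three-dimensional consistent reduction of conjugate vertex-nets. Then there are a vector space $E$, an algebraic set $\cP\subset\operatorname{Hom}(E,\CC^{n+1})$, and one of the classes
\begin{enumerate}[label=(\Alph*)]
\item all conjugate vertex-nets in $\PP(E)$,
\item the conjugate vertex-nets in a fixed quadric of $\PP(E)$,
\item the null nets of a fixed skew-symmetric form on $E$,
\end{enumerate}
such that for all large $N$ the variety $X_N$ is the closure of the set of non-degenerate nets $p\circ\hat g$, where $p\in\cP$ and $\hat g$ is a full net of this class on $Q_N$. Moreover, $\dim X_N=N^2+O(N)$ in case~(A), and $\dim X_N=N^2/2+O(N)$ in cases (B) and~(C).
\end{theorem}

The data $E$ and $\cP$ do not depend on $N$, and by Definition~\ref{def:reduction}~(ii) they determine all of $X$. The letters refer to the groups $\mathrm{SL}$, $\mathrm{SO}$ and $\mathrm{Sp}$, as for the KP, BKP and CKP hierarchies \cite{DJKM81}.

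For binets, the question is how the two halves can be coupled. Polarity is a consistent coupling by \cite{AT26}, and principal binets are the projections of binets that are polar with respect to the M\"obius quadric. The next theorem is a converse. Conjugate nets of subspaces, and the general meaning of \emph{adapted} and \emph{full}, are explained in Definitions~\ref{def:frame} and~\ref{def:adapted}.

\begin{theorem}\label{th:binets}
Let $X$ be a three-dimensional consistent reduction of conjugate binets. Let $X^1_N$ and $X^2_N$ be the closures of the sets of vertex-nets and face-nets that occur in $X_N$. Then there is a constant $r$ such that one of the following holds for all large $N$.
\begin{enumerate}
\item \emph{No coupling.} The codimension of $X_N$ in $X^1_N\times X^2_N$ is at most $r$.
\item \emph{Polarity.} A generic member of $X_N$ is a projection $(p_1\circ\hat g,\,p_2\circ\hat h)$ of conjugate nets in spaces $\PP(E_1)$ and $\PP(E_2)$, where $\beta(\hat g(v),\hat h(f))=0$ for all incident $v,f$ and a bilinear form $\beta\ne0$ on $E_1\times E_2$.
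\item \emph{Common parent.} A generic member of $X_N$ is given by
\[
g(v)=p_1\bigl(s(v)\cap\PP(E_1)\bigr),\qquad \square h(v)=p_2\bigl(s(v)\cap\PP(E_2)\bigr),
\]
where $E_1,E_2\subset E$, and $s$ is a conjugate net of subspaces of $\PP(E)$ that is either unconstrained or adapted to a symmetric or skew-symmetric form on $E$.
\end{enumerate}
In (ii) and (iii) all vector spaces have dimension at most $r$, and $(\hat g,\hat h)$ and $s$ are full. Furthermore, $X_N$ contains every non-degenerate binet that is obtained from full nets with the same spaces, forms and projections.
\end{theorem}

Earlier classification results for consistent 3D-systems concern scalar equations, on cubes \cite{TW08}, on octahedra \cite{ABS12}, or with fields on faces \cite{PS17}. They do not apply to constraints on nets. A result closer to ours is that line complexes with lines in a linear complex are governed by a symmetric matrix \cite{BSc17}. There the bilinear form is given in advance, whereas we have to construct it.

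Finally, we consider constraints on single faces. Fix a conjugate cube that spans $\RP^3$. For each of its six faces $F$, let $\cH_F$ be a germ at that face of a smooth hypersurface in the manifold of planar quadrilaterals. These constraints are \emph{regular} if moving one vertex along one of its edges is always transversal to $\cH_F$. They are \emph{consistent} if, for nearby cubes, the three constraints at the origin imply the other three. For circularity this is Miquel's theorem.

\begin{theorem}\label{th:miquel}
For any six regular consistent constraints, one of the following holds.
\begin{enumerate}
\item There is a skew-symmetric form on $\R^4$ such that each $\cH_F$ consists of the quadrilaterals with orthogonal focal points.
\item There are a quadric in $\RP^4$ and a central projection to $\RP^3$ such that each $\cH_F$ consists of the projections of the planar quadrilaterals inscribed in the quadric, near a lift of the face $F$.
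\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:circular}
If the cube lies in $\R^3$ and the constraints are also invariant under small Euclidean motions, then they say either that all faces are circular or that all faces have parallel diagonals.
\end{corollary}

A quadrilateral with parallel diagonals is never embedded. Hence circularity is the only regular, consistent and Euclidean invariant constraint on embedded faces. An axiomatic counterpart of Theorem~\ref{th:miquel} is the description of Miquelian circle planes by van der Waerden and Smid \cite{WS35}, which presupposes a system of circles.

\section{Frames of conjugate nets}\label{sec:frames}

We label the facets $\{v_i=0\}$ and $\{v_i=1\}$ of $Q_N$ by $i$ and $-i$, and call $|F|$ the \emph{direction} of the facet $F$. Let $W=\CC^{2N}$, with one coordinate $w_F$ for each facet. We write $o$ for the origin and $o_i$, $o_{ij}$ for its shifts.

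\begin{definition}\label{def:frame}
A \emph{frame} of rank $k$ in $\PP(E)$ is a triple $x=(V,\ell,\pi)$, consisting of a vector space $V$ of dimension $N+k$ and linear maps $\ell=(\ell_F):V\to W$ and $\pi:V\to E$. For a cell $C$ we put
\[
V_C\coloneqq\bigcap_{F\supset C}\ker\ell_F .
\]
We require that for each vertex $v$ the $N$ forms $\ell_F$ with $v\in F$ are independent, and that $\pi$ is injective on $V_v$. The map $v\mapsto\PP(\pi V_v)$ is called a \emph{conjugate net of subspaces}. Two frames are \emph{equivalent} if they differ by an isomorphism of $V$ and a rescaling of the forms $\ell_F$.
\end{definition}

We have $\dim V_C=\dim C+k$. The restriction $x|_C$ is the frame on $C$ that consists of $V_C$, the forms in the directions of $C$, and $\pi$.

A frame of rank one gives a conjugate vertex-net. A frame of rank three gives planes, and the four planes of a face have a common point, so they are the planes of a conjugate face-net. Conversely, generic nets of both kinds have frames. Indeed, take a lift in which all cells span the maximal dimension \cite[Section~2.1]{AT26}, and let $\ell_F$ be an equation of the hyperplane spanned by $F$.

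\begin{definition}
A conjugate vertex-net is \emph{non-degenerate} if it has a frame and no three vertices of a face are collinear. A conjugate face-net is \emph{non-degenerate} if it has a frame, any three planes of a face have exactly one common point, and the three points at a corner of a 3-cell are never collinear.
\end{definition}

In both cases $\ell$ is injective, because its kernel lies in every $V_v$.

\begin{lemma}
A non-degenerate net determines its frame up to equivalence.
\end{lemma}

\begin{proof}
The space $V$ is the sum of the edge spaces $V_{[o,o_i]}$, which are independent modulo $V_o$. The map $\pi$ identifies each of them with the join of the subspaces at $o$ and $o_i$. Thus the net determines $V$, $\pi$, $V_o$, $V_{o_i}$ and $\ker\ell_i$.

The kernel of $\ell_{-i}$ is the sum of the spaces $V_{[o_i,o_{ij}]}$. For $k=1$ these are determined since $\pi$ is injective on the space of each face. For $k=3$ the space $V_{[o_i,o_{ij}]}$ is spanned by $V_{o_i}$ and $V_{o_j}\cap V_{o_{ij}}$, and the latter is the preimage in $V_{o_j}$ of the line $\square h(o_j)\cap\square h(o_{ij})$.
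\end{proof}

The frames of non-degenerate nets with $V=\CC^{N+k}$ form a Zariski open subset of a vector space. By a variety of nets we mean a variety of frames (or of pairs of frames, for binets) that is invariant under equivalence. Its dimension is counted modulo equivalence. We write $\overline X_N$ for the closure of $X_N$ in the ambient vector space.

\section{Nets in quadrics, null nets and polar binets}\label{sec:polarity}

Given numbers $\mu_F$, we define a bilinear form on $W$ by
\[
B_\mu(w,w')\coloneqq\sum_F\mu_F\,w_F\,w'_{-F}.
\]

\begin{definition}\label{def:adapted}
A pair of frames $x,x'$ in $\PP(E)$, $\PP(E')$ is \emph{adapted} to a bilinear form $\beta$ on $E\times E'$ if for some $\mu$
\begin{equation}\label{eq:adapted}
\beta(\pi y,\pi'y')=B_\mu(\ell y,\ell'y')\qquad\text{for all }y\in V,\ y'\in V'.
\end{equation}
A single frame $x$ is \emph{adapted} to a symmetric ($\varepsilon=1$) or skew-symmetric ($\varepsilon=-1$) form $\beta$ on $E$ if this holds with $x'=x$ and $\mu_{-F}=\varepsilon\mu_F$. A frame is \emph{full} if $\pi$ is surjective and $\ell$ is injective. For adapted frames and pairs we require in addition that all $\mu_F\ne0$.
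\end{definition}

For quadrics, the next lemma is a form of Doliwa's argument with pairs of opposite faces \cite{Dol99}. For binets it recovers the consistency of polarity from \cite{AT26}.

\begin{lemma}\label{lem:adapted}
Let $g$ be a conjugate vertex-net and $h$ a conjugate face-net.
\begin{enumerate}
\item The net $g$ lies in the quadric of a symmetric form $\beta$, or is a null net of a skew-symmetric form $\beta$, if and only if its frame is adapted to $\beta$. The form vanishes on an edge in direction $i$ if and only if $\mu_i=0$.
\item We have $\beta(g(v),\square h(v))=0$ for all $v$ if and only if the pair of frames is adapted to $\beta$.
\end{enumerate}
In each case it suffices to assume the geometric condition on the faces that contain $o$.
\end{lemma}

\begin{proof}
Each product $\ell_F\otimes\ell'_{-F}$ vanishes on $V_v\times V'_v$, since $v$ lies in $F$ or in $-F$. The form $\ell_F\wedge\ell_{-F}$ vanishes on the pair of focal points of any face. Indeed, either one factor vanishes on the whole face, or both factors vanish at one focal point. Hence \eqref{eq:adapted} implies the geometric conditions. The statement on edges follows by restricting \eqref{eq:adapted} to an edge.

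For the converse, let $y,y_i,y_{ij}\in V$ represent the vertices $o,o_i,o_{ij}$ of $g$. When we work on a face, we scale them so that $y_{ij}=y_i+y_j-y$.

(i) Choose $\mu$ so that \eqref{eq:adapted} holds on the pairs $(y_i,y)$, and let $\beta_0$ be the difference of the two sides. Then $\beta_0$ vanishes on each edge at $o$ and satisfies the geometric condition on the faces at $o$. In the symmetric case $0=\beta_0(y_{ij},y_{ij})=2\beta_0(y_i,y_j)$. In the skew-symmetric case the focal points are $y_i-y$ and $y_j-y$, so again $\beta_0(y_i,y_j)=0$. Thus $\beta_0=0$.

(ii) On $V'_{[o,o_i]}$ the forms $\beta(\pi y,\pi'\cdot)$ and $\beta(\pi y_i,\pi'\cdot)$ are multiples of $\ell'_i$ and $\ell'_{-i}$, respectively. So we can choose $\mu$ such that the difference $\beta_0$ vanishes on each edge at $o$. Then $\beta_0(y,\cdot)=0$, and on the $ij$-face we have $\beta_0(y_i,\cdot)=s\ell'_j$ and $\beta_0(y_j,\cdot)=t\ell'_i$. The condition at $o_{ij}$ says that $s\ell'_j+t\ell'_i$ vanishes on $V'_{o_{ij}}$. The two forms are independent there, since their common kernel is the common point of the four planes. Hence $s=t=0$ and $\beta_0=0$.
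\end{proof}

We use Witt's theorem in the following form: an isometry between two subspaces of a space with a non-degenerate symmetric or skew-symmetric form extends to an isometry of the whole space \cite[Chapter~III]{Art57}.

\begin{lemma}\label{lem:orbits}
Let $(V,\ell,\pi)$ be a full frame in $\PP(E)$.
\begin{enumerate}
\item Every full frame of the same rank in $\PP(E)$ is equivalent to $(V,\gamma\ell,\pi)$ for some $\gamma\in\mathrm{GL}(W)$.
\item If both are full and adapted to $\beta$, then $\gamma$ can be chosen to preserve the form $B_\mu$ of the first frame.
\item In the same way, two full pairs of the same ranks that are adapted to $\beta$ differ by $(\gamma,\gamma')$ with $B_\mu(\gamma w,\gamma'w')=B_\mu(w,w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the maps $\pi$ are surjective, we can identify the spaces $V$ so that these maps agree. This gives (i). For adapted frames we also rescale the forms $\ell_F$ so that the coefficients $\mu$ agree. Then (ii) is Witt's theorem. In (iii), a pair $(\ell,\ell')$ amounts to a factorization $V\to W\to(V')^*$ of a given linear map into an injection followed by a surjection. Such a factorization is unique up to $\mathrm{GL}(W)$.
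\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:null}]
Let $N+1\ge\dim E$. Consider all triples $(\CC^{N+1},\ell,\pi)$ with $\pi$ surjective and $\ell$ injective that satisfy \eqref{eq:adapted} for $\omega$ with some $\mu_{-F}=-\mu_F\ne0$. This set is invariant under the symmetries of the cube. By the proof of Lemma~\ref{lem:orbits} it is irreducible, since the symplectic group is connected.

Choose generic points $\pi y,\pi y_i$, and for each $i<j$ a generic focal point $y_i-sy$. The null condition is a linear equation for the second focal point $y_j-ty$, and then $y_{ij}=ty_i+sy_j-sty$. By the proof of Lemma~\ref{lem:adapted}, these initial data define a member of our set whose faces at $o$ are non-degenerate. By symmetry and irreducibility, a generic member is non-degenerate everywhere. The non-degenerate members are exactly the full null nets. The initial data show that restriction to a facet is dominant, and that there are $\binom N2+O(N)$ parameters.
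\end{proof}

\begin{remark}\label{rem:examples}
Circular nets belong to class (B), with the M\"obius quadric. If $z$ is a Moutard representative of a K{\oe}nigs net, then $(z,1,(-1)^{v_1+\dots+v_N})$ is a lift to a pair of hyperplanes, so this is class (B) again. Now let $\omega=\lambda\wedge\nu$ have rank two, and take $\lambda=0$ as the hyperplane at infinity. On a 3-cube, \eqref{eq:adapted} shows that the three forms $\ell_i\wedge\ell_{-i}$ are dependent at infinity. Thus the three intersection lines of opposite faces have collinear points at infinity. This is the characterization of symmetric lattices in \cite{Dol10}.
\end{remark}

\section{Root spaces}\label{sec:roots}

\subsection{The group of a reduction}

We treat single nets and binets together. Thus $x=(x^a)$ is a frame ($a=1$) or a pair of frames ($a=1,2$). Let $\Sigma$ be the set of symbols $a$ and $a^*$. We view $\CC^\Sigma$ as an algebra under componentwise multiplication, with the involution $u\mapsto u^*$ that exchanges $u^a$ and $u^{a^*}$.

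Let $\E_{FG}$ denote the matrix units on $W$. For facets $F,G$ of different directions and $u\in\CC^\Sigma$ we put
\[
Z^a_{FG}(u)\coloneqq u^a\,\E_{FG}-u^{a^*}\E_{-G,-F}.
\]
These matrices act on the maps $\ell^a$ and define the variation $Z_{FG}(u)x$, given by
\begin{equation}\label{eq:root}
\delta\ell^a_F=u^a\ell^a_G,\qquad \delta\ell^a_{-G}=-u^{a^*}\ell^a_{-F},
\end{equation}
with all other forms and all $\pi^a$ fixed. It has two basic properties. First, \emph{it does not change the restrictions $x|_{-F}$ and $x|_G$}. Second, if $F,G,H$ have three different directions, then
\begin{equation}\label{eq:bracket}
[Z_{FG}(u),Z_{GH}(u')]=Z_{FH}(uu').
\end{equation}

\begin{definition}
Let $U$ be a submanifold of frames, or of pairs of frames, with $N\ge3$. Its \emph{root spaces} are
\[
L_{FG}(x)\coloneqq\{u\in\CC^\Sigma\mid Z_{FG}(u)x\in T_xU\}.
\]
We call $U$ \emph{stable} if
\begin{enumerate}
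\item all root spaces have the same dimension $\rho$ and the same support $\Sigma_0\subset\Sigma$,
\item $L_{FG}(x)$ depends only on $x|_H$, for every facet $H$ of a third direction.
\end{enumerate}
\end{definition}

Since $Z_{-G,-F}(u)=-Z_{FG}(u^*)$, we have $L_{-G,-F}=L_{FG}^*$. This subsection applies without change to smooth real submanifolds.

\begin{proposition}\label{prop:roots}
Let $U$ be stable with $\rho\ge1$, and let $x\in U$.
\begin{enumerate}
\item If $F,G,H$ have different directions, then $L_{FG}L_{GH}=L_{FH}$.
\item There is an equivalence relation $\sim$ on $\Sigma_0$, compatible with $*$, such that $L_{FG}=Su$ for all $F,G$ and all $u\in L_{FG}$ with support $\Sigma_0$. Here $S$ is the algebra of functions on $\Sigma_0$ that are constant on the classes.
\item If $c\sim d$, there are numbers $\mu_F\ne0$, unique up to a common factor, such that
\begin{equation}\label{eq:mu}
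\mu_G\,u^d=\mu_F\,u^c\qquad\text{for all $F,G$ and all }u\in L_{FG}.
\end{equation}
\item For $u\in L_{FG}(x)$ and small $t$, the point $\exp(tZ_{FG}(u))x$ lies in $U$ and has the same root spaces as $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Extend $u\in L_{FG}(x)$ to a local section of $L_{FG}$ whose value depends only on the subspace $L_{FG}$. Do the same for $u'\in L_{GH}(x)$. We obtain vector fields $\xi=Z_{FG}(u)$ and $\xi'=Z_{GH}(u')$ on $U$. The flow of $\xi$ preserves the restriction to $-F$, so $\xi u'=0$ by stability. The flow of $\xi'$ preserves the restriction to $H$, so $\xi'u=0$. Hence the bracket can be computed with constant coefficients, and \eqref{eq:bracket} gives $[\xi,\xi']=-Z_{FH}(uu')$. This is tangent to $U$, so $uu'\in L_{FH}$. If $u$ has support $\Sigma_0$, then $uL_{GH}=L_{FH}$ by dimension.

(ii) Let $S\subset\CC^{\Sigma_0}$ be the unital algebra of all $s$ with $sL_{GH}\subset L_{GH}$. Since $L_{GH}$ contains an invertible element, $\dim S\le\rho$. For invertible $u\in L_{FG}$ we have $u^{-1}L_{FG}\subset S$ by~(i), and therefore $L_{FG}=Su$. In particular $L_{FG}$, $L_{GH}$ and $L_{FH}$ have the same stabilizer. So $S$ does not depend on the pair of facets, and $S^*=S$. Every unital subalgebra of $\CC^{\Sigma_0}$ consists of the functions that are constant on the classes of a partition.

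(iii) By (ii) the ratio $\sigma_{FG}=u^d/u^c$ is constant and non-zero on $L_{FG}$. By (i) we have $\sigma_{FG}\sigma_{GH}=\sigma_{FH}$, which also implies $\sigma_{FG}\sigma_{GF}=1$. Thus $\sigma$ is a cocycle on the boundary of the cross-polytope whose vertices are the facets of $Q_N$. For $N\ge3$ this boundary is simply connected, so $\sigma_{FG}=\mu_F/\mu_G$.

(iv) Along an integral curve of $\xi$ the restrictions to $-F$ and $G$ are constant. So $L_{HK}$ is constant unless $\{|H|,|K|\}=\{|F|,|G|\}$. In that case $L_{HK}=L_{HJ}L_{JK}$ for a facet $J$ of a third direction, and it is constant as well. Hence $u$ is constant, and the curve is $\exp(tZ_{FG}(u))x$.
\end{proof}

Let $\Gamma_x$ be the group generated by all $\exp Z_{FG}(u)$ with $u\in L_{FG}(x)$. It acts on one copy of $W$ for each $a$. We denote its image on the $a$-th copy by $\Gamma^a_x$.

\begin{lemma}\label{lem:groups}
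Let $a,b\in\Sigma_0$ be symbols without a star.
\begin{enumerate}
\item If $a\not\sim a^*$, then $\Gamma_x^a=\mathrm{SL}(W)$.
\item Let $a\sim b^*$, and define $\mu$ by \eqref{eq:mu} with $(c,d)=(a,b^*)$. Then $\Gamma_x$ preserves $B_\mu$ as a pairing of the $a$-th with the $b$-th copy of $W$.
\item If $a\sim a^*$, then $B_\mu$ is symmetric or skew-symmetric, and $\Gamma^a_x$ is $\mathrm{SO}(B_\mu)$ or $\mathrm{Sp}(B_\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $L_{FG}$ contains an element with $u^a=1$ and $u^{a^*}=0$. The resulting matrices $\E_{FG}$ generate $\mathfrak{sl}(W)$.

(ii) Applying \eqref{eq:mu} to $u\in L_{FG}$ and to $u^*\in L_{-G,-F}$ gives
\begin{equation}\label{eq:two}
\mu_Fu^a=\mu_Gu^{b^*},\qquad \mu_{-F}u^b=\mu_{-G}u^{a^*}.
\end{equation}
Therefore, for $Z=Z_{FG}(u)$,
\begin{multline*}
B_\mu(Z^aw,w')+B_\mu(w,Z^bw')\\
=(\mu_Fu^a-\mu_Gu^{b^*})\,w_Gw'_{-F}+(\mu_{-F}u^b-\mu_{-G}u^{a^*})\,w_{-F}w'_G=0 .
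\end{multline*}

(iii) For $a=b$, \eqref{eq:two} shows that $\varepsilon=\mu_{-F}/\mu_F$ does not depend on $F$. Replacing $F$ by $-F$ gives $\varepsilon=\pm1$. The matrices $Z^a_{FG}(u)$ are the root vectors for the roots $\pm e_i\pm e_j$, $i\ne j$, of $\mathfrak{so}(B_\mu)$ or $\mathfrak{sp}(B_\mu)$, and these generate the Lie algebra.
\end{proof}

\subsection{Stabilization and bounded rank}

From now on $X$ is a consistent reduction. The number of directions will vary, and all constants are independent of it.

\begin{lemma}\label{lem:stable}
There are $N_0\ge3$ and smooth dense open sets $U_N\subset X_N$ for $N\ge N_0$, invariant under equivalence and under the symmetries of the cube, with the following properties. If $x\in U_{N+1}$, then $x|_H\in U_N$ and $L_{FG}(x)=L_{FG}(x|_H)$. The set $U_N$ is stable for $N>N_0$, and $\rho$, $\Sigma_0$, $\sim$ and the signs $\varepsilon$ depend neither on $x$ nor on $N$.
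\end{lemma}

\begin{proof}
On a dense open subset of the smooth locus of $X_N$, the dimension $\rho_N$ of $L_{FG}$, its support and its pairs of proportional coordinates are constant. By symmetry they do not depend on $F,G$. If $H$ has a third direction, the variation \eqref{eq:root} restricts to the same variation of $x|_H$. For generic $x$ the restriction is generic, and so $L_{FG}(x)\subset L_{FG}(x|_H)$. Thus $\rho_N$ is non-increasing. From some $N_0$ on it is constant, and the inclusions are equalities. Now choose the sets $U_N$ inductively. The signs are locally constant on the connected set $U_N$, and they do not change under restriction.
\end{proof}

Let $x\in U_N$. In each $V^a$ choose a basis $y_1,\dots,y_{N+k}$ in which $\ell_1,\dots,\ell_N$ are the first $N$ coordinates. The frame is then the matrix whose rows are $\ell_{-1},\dots,\ell_{-N}$ and the components of $\pi$. Its upper left block is
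\[
M^a_{ij}\coloneqq\ell^a_{-i}(y_j),\qquad 1\le i,j\le N .
\]
This is the matrix of the M-system of Bobenko and Schief \cite{BSc15}. We put $M^{a^*}\coloneqq-(M^a)^T$. Restriction to the cell at $o$ with directions $I$ deletes the rows and columns with index in $\{1,\dots,N\}\setminus I$.

Let $T\subset T_xX_N$ be the space of tangent vectors with $\delta\ell^a_i=0$ for all $i>0$. Let $T_j\subset T$ consist of the vectors supported on the $j$-th rows and columns. The variation $Z_{-j,i}(u)x$ is given by $\delta M^c_{ji}=u^c$ for all $c\in\Sigma$. Hence the vectors of $T$ that are supported on the entries $(i,j)$ and $(j,i)$ form a copy $T_{ij}$ of $L_{-j,i}$. The following count is a weak saturation argument, as used for matroids on complete graphs in \cite{Kal85}.

\begin{lemma}\label{lem:count}
We have $\dim X_N=\rho\binom N2+O(N)$. The codimension of $\bigoplus_{i\ne j}T_{ij}$ in $T_j$ is bounded.
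\end{lemma}

\begin{proof}
Fix a set $I$ of $N_0-2$ directions. Suppose that $\delta\in T$ vanishes on the cells $I\cup\{i\}$ for all $i\notin I$. Its restriction to a cell $I\cup\{i,j\}$ is tangent to $X_{N_0}$ and supported on the entries $(i,j)$ and $(j,i)$. By Lemma~\ref{lem:stable} this cell has the same root space $L_{-j,i}$ as $x$. Hence $\delta\in\bigoplus_{i<j}T_{ij}$.

The assumption on $\delta$ consists of $O(N)$ linear conditions, so $\dim T=\rho\binom N2+O(N)$. Every tangent vector is equivalent to one in $T$, and the infinitesimal equivalences in $T$ form a space of dimension $O(N)$. This proves the first claim. For $\delta\in T_j$ choose $I$ with $j\notin I$. Then only the cell $I\cup\{j\}$ imposes conditions, and their number is bounded.
\end{proof}

So $X$ is three-dimensional if and only if $\rho\ge1$. The next proposition contains the two facts on which the classification rests.

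\begin{proposition}\label{prop:rank}
Let $X$ be three-dimensional. There is a constant $\kappa$ such that the following holds for all $N>N_0$ and $x\in U_N$.
\begin{enumerate}
\item The orbit $\Gamma_x\,x$ lies in $\overline X_N$.
\item Let $c\sim d$ and let $\mu$ be as in \eqref{eq:mu}. Then the $N\times N$ matrix
\[
R_{li}\coloneqq\mu_iM^d_{li}-\mu_{-l}M^c_{li}
\]
has rank at most $\kappa$. In particular, if $a\sim b^*$, then the form $B_\mu(\ell^a\cdot,\ell^b\cdot)$ on $V^a\times V^b$ has bounded rank.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Y\subset U_N$ be the set of points with the same root spaces as $x$. For $x'\in Y$ and $u\in L_{FG}$, the polynomial curve $\exp(tZ_{FG}(u))x'$ lies in $Y$ for small $t$ by Proposition~\ref{prop:roots}~(iv). Hence it lies in the Zariski closure $\overline Y$ for all $t$. Thus $\overline Y$ is invariant under the generators of $\Gamma_x$.

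(ii) Fix $j$ and consider the linear map
\[
\Phi:T_j\to\CC^{N-1},\qquad \Phi(\delta)_i\coloneqq\mu_i\,\delta M^d_{ji}-\mu_{-j}\,\delta M^c_{ji}\quad(i\ne j).
\]
By \eqref{eq:mu} it vanishes on every $T_{ij}$. So its rank is bounded by Lemma~\ref{lem:count}.

For $l\ne j$ take $u\in L_{-j,-l}$ with support $\Sigma_0$. The tangent vector $Z_{-j,-l}(u)x$ is given by $\delta\ell^a_{-j}=u^a\ell^a_{-l}$ and $\delta\ell^a_l=-u^{a^*}\ell^a_j$. We cancel the second term by the infinitesimal change of basis $\delta y_j=u^{a^*}y_l$. The result is a vector $\delta_l\in T_j$, which adds $u^a$ times row $l$ to row $j$ and $u^{a^*}$ times column $l$ to column $j$. Thus
\[
\delta_lM^e_{ji}=u^eM^e_{li}\qquad\text{for all }e\in\Sigma,\ i\ne j .
\]
Since $\mu_{-j}u^c=\mu_{-l}u^d$, we obtain $\Phi(\delta_l)_i=u^dR_{li}$. So all rows of $R$ lie in the image of $\Phi$, once row and column $j$ are deleted. This bounds the rank of $R$.

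For $(c,d)=(a,b^*)$ we have $B_\mu(\ell^ay_i,\ell^by_l)=\mu_iM^b_{il}+\mu_{-l}M^a_{li}=-R_{li}$. The vectors $y_1,\dots,y_N$ span subspaces of codimension at most three, which gives the last claim.
\end{proof}

\section{Reductions of conjugate vertex-nets}\label{sec:nets}

\begin{proof}[Proof of Theorem~\ref{th:nets}]
Here $\Sigma_0=\{1,1^*\}$, since $\Sigma_0$ is non-empty and invariant under $*$. Let $x=(V,\ell,\pi)\in U_N$. If $\rho=2$, then $\Gamma_x=\mathrm{SL}(W)$, and we put $\beta_x=0$. This will be case~(A). If $\rho=1$, then $\Gamma_x$ is $\mathrm{SO}(B_\mu)$ or $\mathrm{Sp}(B_\mu)$, and we put $\beta_x=B_\mu(\ell\cdot,\ell\cdot)$. These will be cases (B) and~(C). The dimensions of $X_N$ are given by Lemma~\ref{lem:count}.

\emph{The lift.} Put
\[
V^0\coloneqq\ker\pi\cap\ker\beta_x,\qquad E_x\coloneqq V/V^0 .
\]
By Proposition~\ref{prop:rank}~(ii) the dimension of $E_x$ is bounded. The form $\beta_x$ descends to $E_x$, and $\pi$ descends to a map $p_x:E_x\to\CC^{n+1}$. We call $(E_x,\beta_x,p_x)$ a \emph{model} of $x$. It is unique up to the scale of $\beta_x$. Replacing $\pi$ by the quotient map turns $x$ into a full frame $\hat x$ in $\PP(E_x)$, which projects to $x$. In cases (B) and (C) it is adapted to $\beta_x$. By Lemma~\ref{lem:adapted}, its net belongs to the stated class.

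\emph{All nets of the class occur.} By Lemmas~\ref{lem:adapted} and~\ref{lem:orbits}, every other full net of this class in $\PP(E_x)$ has a frame $\gamma\hat x$, with $\gamma$ in $\mathrm{GL}(W)$, $\mathrm O(B_\mu)$ or $\mathrm{Sp}(B_\mu)$, respectively. Its projection is $\gamma x$. We can write $\gamma=\gamma_0\gamma_1$ with $\gamma_1\in\Gamma_x$, where $\gamma_0$ is a scalar or the exchange of $w_1$ and $w_{-1}$. The first is an equivalence and the second is a symmetry of the cube. Hence $\gamma x\in\overline X_N$ by Proposition~\ref{prop:rank}~(i).

\emph{Independence of $N$.} Shrink the sets $U_N$ so that $\dim E_x$ and the rank of $\beta_x$ are constant on each of them. Let $x\in U_{N+1}$ and $x'=x|_H$. By Lemma~\ref{lem:stable} we may use the same numbers $\mu_F$ for both, and then $\beta_{x'}$ is the restriction of $\beta_x$ to $V_H$. So $E_{x'}$ is a quotient of the subspace $V_H/(V_H\cap V^0)$ of $E_x$. Thus $\dim E_x$ is non-decreasing in $N$. Since it is bounded, it is eventually constant, and from then on the models of $x$ and $x'$ are isomorphic.

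For these $N$ all pairs $(E_x,\beta_x)$ are isomorphic to one pair $(E,\beta)$. Let $\cP_N$ be the Zariski closure of the set of all $p$ for which $(E,\beta,p)$ is isomorphic to a model of some $x\in U_N$. We have shown that $\cP_{N+1}\subset\cP_N$, so these sets are eventually equal to one set $\cP$. Every member of $U_N$ is of the form $p\circ\hat g$ with $p\in\cP$ and $\hat g$ full. Conversely, for every full $\hat g$ we have $p\circ\hat g\in\overline X_N$ for a dense set of $p\in\cP$, and hence for all $p\in\cP$.
\end{proof}

\begin{remark}
The rank of the frames entered only through Lemma~\ref{lem:adapted}. Hence the same classification holds for conjugate face-nets, with the classes (B) and (C) replaced by frames of rank three that are adapted to a symmetric or a skew-symmetric form.
\end{remark}

\begin{remark}
If $X$ is defined over $\R$ and $x\in U_N$ is real, then the root spaces are real. So the lift, the form and the projection are real as well. The lifts also exist globally. Let $N$ be large, and consider a net on $\Z^N$ whose elementary cubes lie in $U_N$. The space $E_x$ of a cube is canonically identified with those of its cells of codimension one and two. Since the dual cell complex is simply connected, the lifts of the cubes glue to one lift of the whole net.
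\end{remark}

\section{Reductions of conjugate binets}\label{sec:binets}

\begin{proof}[Proof of Theorem~\ref{th:binets}]
Let $x=(x^1,x^2)\in U_N$. The relation $\sim$ is compatible with $*$, so there are three cases.

(i) Neither $1\sim2$ nor $1\sim2^*$ holds. This includes the case that $1$ or $2$ is not in $\Sigma_0$. By Proposition~\ref{prop:roots}~(ii) the root spaces split, and $\Gamma_x=\Gamma^1_x\times\Gamma^2_x$. Suppose $1\in\Sigma_0$; the case $2\in\Sigma_0$ is the same. After shrinking $U_N$, the orbit $\Gamma^1_xx^1$ has constant dimension $D$ modulo equivalence. As in Section~\ref{sec:nets}, the frame $x^1$ has a model of bounded dimension, and the nets with this model lie in the orbit or in its mirror image. The models depend on a bounded number $r$ of parameters, so $\dim X^1_N\le D+r$. On the other hand, the fiber of $X_N\to X^2_N$ through $x$ has dimension at least $D$ by Proposition~\ref{prop:rank}~(i). Hence $\dim X_N\ge\dim X^1_N+\dim X^2_N-r$.

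(ii) We have $1\sim2^*$ and $1\not\sim2$. Then the classes are $\{1,2^*\}$ and $\{1^*,2\}$. By Lemma~\ref{lem:groups}, the group $\Gamma_x$ consists of all pairs $(\gamma,\gamma')$ that preserve $B_\mu$ and have $\gamma\in\mathrm{SL}(W)$. The form $\beta=B_\mu(\ell^1\cdot,\ell^2\cdot)$ has bounded rank by Proposition~\ref{prop:rank}~(ii). It is non-zero, because $\dim V^1+\dim V^2>\dim W$. Let $E_a$ be the quotient of $V^a$ by the intersection of $\ker\pi^a$ with the kernel of $\beta$ in $V^a$. These spaces have bounded dimension, and $\beta$ and $\pi^a$ descend to them. We obtain a full pair of frames that is adapted to $\beta$ and projects to $x$. Its nets are related by polarity by Lemma~\ref{lem:adapted}~(ii). By Lemma~\ref{lem:orbits}~(iii), every other full adapted pair is equivalent to a point of the $\Gamma_x$-orbit of this one. So its projection lies in $\overline X_N$.

(iii) We have $1\sim2$. Rescaling each $\ell^2_F$ by $t_F$ multiplies the coordinate $u^2$ on $L_{FG}$ by $t_F/t_G$. By \eqref{eq:mu} we may therefore assume that $u^1=u^2$ on all root spaces. Then also $u^{1^*}=u^{2^*}$, so $\Gamma_x$ acts in the same way on both copies of $W$. We identify $V^1$ and $V^2$ with their images in $W$. By Proposition~\ref{prop:rank}~(ii) the matrix $M^2-M^1$ has bounded rank. Hence $V^1\cap V^2$ has bounded codimension in $V\coloneqq V^1+V^2$.

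If $1\not\sim1^*$, then $\Gamma_x=\mathrm{SL}(W)$, and we put $\beta=0$. Otherwise $\Gamma_x$ is the special orthogonal or symplectic group of a form $B_\mu$, and we let $\beta$ be the restriction of $B_\mu$ to $V$. It has bounded rank on $V^1$, and hence on $V$. Put
\[
V^0\coloneqq\ker\pi^1\cap\ker\pi^2\cap\ker\beta\subset V^1\cap V^2,\qquad E\coloneqq V/V^0,\qquad E_a\coloneqq V^a/V^0 .
\]
The dimension of $E$ is bounded, and $\pi^a$ descends to a map $p_a$ on $E_a$. Consider $V$ with its inclusion into $W$ and the quotient map to $E$. The forms at a vertex are independent because they are independent on $V^1$, and $V_v\cap V^0\subset V^1_v\cap\ker\pi^1=0$. So this is a full frame, which is adapted to $\beta$ if $1\sim1^*$. Let $s$ be its net. Since $V^0\subset V^a$, the intersection $s(v)\cap\PP(E_a)$ is the image of $V_v\cap V^a=V^a_v$. This gives the stated formulas. Every other full net of the same rank and class yields a member of $\overline X_N$ by Lemma~\ref{lem:orbits}, exactly as in Section~\ref{sec:nets}.
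\end{proof}

\begin{question}
For the reductions with $\rho=0$ the group $\Gamma_x$ is trivial. Does every such reduction possess a spectral parameter? More precisely, are there diagonal matrices $\Lambda,\Lambda'$, not both scalar outside a bounded number of entries, such that $\Lambda M-M\Lambda'$ has bounded rank?
\end{question}

\section{Circular nets and constraints on faces}\label{sec:miquel}

In this section we work over $\R$ with $V=\R^4$ and $\pi=\mathrm{id}$. All statements are local. We begin with a fact on linear systems of quadrics.

\begin{lemma}\label{lem:system}
Let $T$ be a five-dimensional space of quadratic forms on $V$. Suppose that $T$ contains a non-zero multiple $\lambda\nu$ of every linear form $\lambda$ in some non-empty open set. Then $T\supset\nu V^*$ for one linear form $\nu\ne0$, which is unique up to scale.
\end{lemma}

\begin{proof}
On a smaller open set we can choose $\nu=\nu(\lambda)$ smoothly. The squares $\lambda^2$ span a space of dimension ten, so we may assume that $\lambda$ and $\nu$ are independent. Differentiating once and twice in a direction $\varphi\in V^*$ gives
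\[
\varphi\nu+\lambda\,\partial_\varphi\nu\in T,\qquad 2\varphi\,\partial_\varphi\nu+\lambda\,\partial^2_\varphi\nu\in T .
\]
The forms of the first kind span three dimensions modulo $\lambda$. Together with $\lambda\nu$ they span at least four dimensions, and they all vanish on the line $\lambda=\nu=0$. So on this line all products $\varphi\,\partial_\varphi\nu$ are multiples of one binary quadratic form. It follows that $\partial_\varphi\nu$ vanishes on the line for generic $\varphi$, and hence for all $\varphi$.

Thus $d\nu=\lambda\theta+\nu\theta'$ with scalar 1-forms $\theta,\theta'$. Applying $d$ gives $d\lambda\wedge\theta=0$ modulo the span of $\lambda$ and $\nu$. In this quotient $d\lambda$ has two independent components, so $\theta=0$. Therefore $\nu$ is constant up to scale, and $T\supset\nu V^*$. Two different spaces of this form span seven dimensions, which gives uniqueness.
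\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:miquel}]
\emph{Stability.} Conjugate cubes form a manifold of dimension $18$, parametrized by the three faces at any one vertex. By regularity, the three constraints at a vertex define a submanifold of dimension $15$. By consistency, it contains the one defined at the origin, so the two agree. Let $U$ be the manifold of frames of these cubes. It has dimension $21$, and every quadrilateral in $\cH_F$ is a face of one of its members.

Let $F,G,H$ have different directions. We describe $U$ by the constraints on $-F$, $G$ and $H$. The variation $Z_{FG}(u)$ fixes the first two faces. On $H$ it moves only the vertex that lies in $F$ and $-G$, and the two coordinates of $u$ move this vertex along its two edges. By regularity, $L_{FG}$ is a line with full support, and it is determined by the face $H$. So $U$ is stable and $1\sim1^*$.

\emph{The family of forms.} Let $Y\subset U$ be defined by $\mu_1=\mu_2=\mu_3$. This can be achieved by rescaling, so $Y$ is a submanifold of dimension $19$ that meets every equivalence class. On $Y$ we may take one fixed form $B=B_\mu$. By Proposition~\ref{prop:roots}~(iv) and Lemma~\ref{lem:groups}, the Lie algebra of $B$ is tangent to $Y$.

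The injective maps $\ell:V\to W$ form a manifold of dimension $24$. On it, $\ell\mapsto B(\ell\cdot,\ell\cdot)$ is a submersion to the space of symmetric or skew-symmetric forms on $V$. By Witt's theorem its fibers are orbits of the isometry group of $B$. Hence $Y$ is the preimage of a submanifold $\cS$ of codimension five, which is invariant under scaling. By Lemma~\ref{lem:adapted}, a cube satisfies the constraints if and only if it is null for, or inscribed in, a member of $\cS$.

In the skew-symmetric case $\cS$ has dimension $6-5=1$, and we obtain~(i). From now on let $\cS$ be a five-dimensional cone of quadratic forms.

\emph{The tangent spaces of $\cS$.} Let $\cI$ be the manifold of pairs that consist of a quadric $[q]$ with $q\in\cS$ and a planar quadrilateral near the face $F$ inscribed in it. It has dimension $4+3+4=11$. Each such quadrilateral extends to an inscribed cube, so $\cI$ maps to $\cH_F$, which has dimension $10$. Hence the differential of this map has a kernel. So there is $\delta q\in T_q\cS$, not proportional to $q$, that comes with a fixed quadrilateral.

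The restriction of $q$ to the plane $\lambda=0$ of the quadrilateral is $\sum_{G\ne\pm F}\mu_G\ell_G\ell_{-G}$. By stability it is determined, up to scale, by the quadrilateral. Thus $\delta q$ is proportional to $q$ on this plane, and $T_q\cS$ contains a non-zero multiple of $\lambda$. For fixed $q$ the plane ranges over an open set. By Lemma~\ref{lem:system} we have $T_q\cS\supset\nu V^*$, where $\nu=\nu(q)$ can be chosen smoothly.

Suppose that $q=\nu\nu'$. No edge lies in the quadric, so the vertices of a face lie alternately on exactly one of the two planes. By varying $\nu'$ we obtain a tangent vector of $\cI$ that moves one vertex along an edge and fixes the other three. This contradicts regularity. Hence
\[
T_q\cS=\R q\oplus\nu V^* .
\]

\emph{Integration.} For $\varphi\in V^*$ consider the vector field $\xi_\varphi=\nu\varphi$ on $\cS$. The bracket $[\xi_\varphi,\xi_\psi]=(\xi_\varphi\nu)\psi-(\xi_\psi\nu)\varphi$ is tangent to $\cS$. Let $D(\varphi)$ be the restriction of $\xi_\varphi\nu$ to the plane $\nu=0$. On this plane we obtain
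\[
D(\varphi)\,\psi-D(\psi)\,\varphi=c(\varphi,\psi)\,q
\]
with a skew-symmetric form $c$. Taking $\psi=\nu$ shows that $D(\nu)=0$ and $c(\cdot,\nu)=0$. So $D$ and $c$ are defined on the three-dimensional space of linear forms on the plane. There $c$ has a kernel vector $\varphi_0\ne0$, and $D(\varphi_0)\psi=D(\psi)\varphi_0$ for all $\psi$. This forces $D=\alpha\,\mathrm{id}$ for some number $\alpha$, and then $c=0$. Thus the distribution $\nu V^*$ is integrable.

On a leaf we have
\[
dq=\nu\theta,\qquad d\nu=\alpha\theta+\nu\eta,
\]
where $\theta$ is a coframe with values in $V^*$ and $\eta$ is a scalar 1-form. Differentiating the first equation gives $d\theta=-\eta\wedge\theta$. Hence $d\eta\wedge\theta=0$, and so $d\eta=0$. After rescaling $\nu$ we may assume $\eta=0$. Then $\theta=d\varphi$ for a local coordinate $\varphi$ with values in $V^*$. The second equation gives $d\alpha\wedge\theta=0$, so $\alpha$ is constant. Therefore
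\begin{equation}\label{eq:leaf}
\nu=\nu_0+\alpha\varphi,\qquad q=q_0+\nu_0\varphi+\tfrac12\alpha\varphi^2 .
\end{equation}
The cone $\cS$ consists of the multiples of these forms. So its quadrics are the projections, under $(y,t)\mapsto y$, of the sections of the quadric
\[
q_0(y)+\nu_0(y)\,t+\tfrac12\alpha t^2=0
\]
in $\RP^4$ by the hyperplanes $t=\varphi(y)$. Every plane near a lifted face lies in such a hyperplane. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circular}]
The cone $\cS$ is determined by the constraints, so it is invariant under small motions. The Lie algebra of the motion group equals its commutator algebra, so it acts trivially on every invariant line. Let $\lambda_\infty=0$ be the plane at infinity. There is no non-zero invariant skew-symmetric form, and the only invariant linear and quadratic forms are the multiples of $\lambda_\infty$ and $\lambda_\infty^2$. Hence $\cS$ is given by \eqref{eq:leaf}.

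If $\alpha=0$, the plane $\nu=0$ is the same for all $q\in\cS$, so it is the plane at infinity. All quadrics of $\cS$ meet it in the same conic, which is invariant under rotations. Thus they are spheres, and the faces are circular.

If $\alpha\ne0$, then $q=q_*+\nu^2/(2\alpha)$ with a constant form $q_*$, which is non-zero since $q\notin\nu V^*$. As $\nu$ ranges over an open set, the tangent spaces $\R q_*\oplus\nu V^*$ intersect in $\R q_*$. So this line is invariant, and $q_*$ is a multiple of $\lambda_\infty^2$. The quadrics are then pairs of parallel planes. The vertices of a face alternate between the two planes, so its diagonals are parallel.

In both cases the hypersurface $\cH_F$ is contained in the stated hypersurface, and so they agree.
\end{proof}

\end{document}
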